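\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\GeoOpt}{GeoOpt}

\begin{document}

\title[Density points and optimal maps]
{Density points and existence of optimal transport maps
in strongly non-branching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ambrosio and Rajala on optimal maps
in strongly non-branching doubling spaces with non-branching tangents. It
rests on the Lebesgue density theorem and on the two-point monotonicity of
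optimal plans. It also shows that their hypothesis on the interpolating
measures can be dropped, and that the optimal geodesic plan is unique.
\end{abstract}

\maketitle

\section{Introduction}

Monge's problem asks for the cheapest way of rearranging one distribution of
mass into another. For probability measures $\mu$ and $\nu$ on a metric space
$(X,d)$, and for the quadratic cost, this means minimizing
\[
 \int_X d^2(x,T(x))\,d\mu(x)
\]
among the maps $T$ that push $\mu$ forward to $\nu$. Kantorovich's relaxation
replaces maps by measures on $X\times X$ with marginals $\mu$ and $\nu$, or,
in a geodesic space, by measures on the set of geodesics. The relaxed problem
has minimizers in great generality, and Monge's problem is solved once one
knows that a minimizer does not split mass.

For absolutely continuous $\mu$ this is known by work of Brenier \cite{B1991}
in Euclidean spaces, of McCann \cite{M2001} on Riemannian manifolds and of
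Bertrand \cite{B2008} in Alexandrov spaces. Gigli \cite{G2012} treated
non-branching spaces with a lower Ricci curvature bound, and his method was
developed further in \cite{RS2014,CH2015,CM2017,K2017}.

The theorem of Ambrosio and Rajala \cite[Theorem~4.3]{AR2014} involves no
curvature bound. It concerns a strongly non-branching geodesic space with a
doubling measure $m$, and states that an optimal geodesic plan $\pi$ starting
from $\mu\ll m$ is induced by a map, provided that
\begin{itemize}
 \item[(a)] some tangent of $X$ at $x$ is non-branching, for $m$-a.e.\ $x$;
 \item[(b)] for small $s$ the marginal of $\pi$ at time $s$ has the form
 $\rho_s m$, and
 \[
  \limsup_{s\downarrow0}\int_X\rho_s\log\rho_s\,dm<\infty.
 \]
\end{itemize}
Given two transport geodesics leaving a point $x$, they look for points lying
\emph{behind} $x$, which in the blow-up prolong both geodesics backwards and
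so make the tangent branch. Most of the work goes into finding these points.
One takes a Kantorovich potential, introduces its ascending slope along
geodesics, proves that this slope is universally measurable and is an upper
gradient along geodesics, and uses (b) to identify it with the transport
distance, refining the metric Brenier theorem of \cite{AGS2014}.

We observe that all of this can be avoided by looking \emph{ahead} of $x$.
Let $A$ be the set of points from which two transport geodesics leave. Start
at a density point $x$ of $A$ and advance a little along the longer of its
two geodesics. Very near the point reached there is another point of $A$, and
monotonicity forces both of its geodesics to continue, to first order, the
segment just travelled. The point lying behind is thus $x$ itself. The
resulting proof needs no potentials, slopes, entropy or measurable
selections. Since it never uses (b), it gives a stronger statement,
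Theorem~\ref{thm:main}.

Several of the ingredients are borrowed. The final contradiction, a branching
geodesic in a tangent, is that of \cite{AR2014}. The same paper combines
Lebesgue points with monotonicity to compare the lengths of nearby transport
geodesics, in the proof of a different result \cite[Theorem~4.5]{AR2014}.
Replacing duality by density points and monotonicity is the method of
Champion, De~Pascale and Juutinen \cite{CDJ2008,CD2014}. In metric spaces the
closest arguments are those of Rajala and Schultz \cite{RS2018} and of Li,
Magnabosco and Schultz \cite{LMS2024}, which work under other hypotheses and
are discussed at the end of the paper. Finally, advancing along a minimizing
segment is the classical device behind Stechkin's theorem on the uniqueness
of nearest points; see \cite{Z2005} for that theorem in non-branching spaces.

\section{Non-branching spaces and their tangents}\label{sec:spaces}

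We keep the conventions of \cite{AR2014}. All metric spaces, tangents
included, are complete and separable, and measures are Borel and finite on
bounded sets. Open and closed balls are written $B(x,r)$ and
$\overline B(x,r)$. A nonzero measure $m$ is \emph{doubling} if
$m(B(x,2r))\le Cm(B(x,r))$ for some constant $C$ and all $x\in X$, $r>0$.
(Asking this only for $r<\diam X$ gives the same notion.) In that case all
balls have positive measure and are totally bounded, so closed balls are
compact. From now on $X$ carries a doubling measure $m$.

Let $\Geo(X)$ be the space, with the uniform distance, of the curves
$\gamma\colon[0,1]\to X$ such that $d(\gamma_s,\gamma_t)=|s-t|\,l(\gamma)$
for all $s,t$, where $l(\gamma)=d(\gamma_0,\gamma_1)$. We call its elements
geodesics and put $e_t(\gamma)=\gamma_t$. The space $X$ is \emph{geodesic} if
each pair of points is joined by a geodesic.

\begin{definition}
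A geodesic space is \emph{non-branching} if two geodesics that agree at time
$0$ and at some time in $(0,1)$ are equal. It is \emph{strongly
non-branching} if
\begin{equation}\label{eq:snb}
 \liminf_{t\downarrow0}\frac{d(\alpha_t,\beta_t)}{d(\alpha_0,\alpha_t)}>0
\end{equation}
for all geodesics $\alpha,\beta$ with $\alpha_0=\beta_0$,
$\alpha_1\ne\beta_1$ and $l(\alpha)>0$.
\end{definition}

In a strongly non-branching space, any two distinct geodesics $\alpha,\beta$
with $\alpha_0=\beta_0$ admit a number $\delta\in(0,1)$ such that
\begin{equation}\label{eq:sep}
 d(\alpha_t,\beta_t)\ge\delta t\qquad\text{for all }t\in[0,\delta].
\end{equation}
To see this, let $\alpha$ be the longer one, pick $s$ with
$\alpha_s\ne\beta_s$, and apply \eqref{eq:snb} to $t\mapsto\alpha_{st}$ and
$t\mapsto\beta_{st}$.

\begin{definition}
A space $(Y,d_Y)$ is a \emph{tangent} of $X$ at $x$ along the scales
$r_n\downarrow0$ if there is $o\in Y$ such that, for each $R>0$, the closed
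balls with centre $x$ and radius $R$ in $(X,d/r_n)$ converge to
$\overline B_Y(o,R)$ in the Gromov--Hausdorff distance.
\end{definition}

Tangents will enter only through the following fact about four points.

\begin{proposition}\label{prop:four}
Let $X$ have a non-branching tangent $Y$ at $x$ along $(r_n)$. Suppose that
$a>0$ and that $x_n,y_n,z_n\in X$ satisfy
\[
 \frac{d(x,x_n)}{r_n},\ \frac{d(x_n,y_n)}{r_n},\ \frac{d(x_n,z_n)}{r_n}\to a
 \qquad\text{and}\qquad
 \frac{d(x,y_n)}{r_n},\ \frac{d(x,z_n)}{r_n}\to 2a.
\]
Then $\liminf_{n\to\infty} d(y_n,z_n)/r_n=0$.
\end{proposition}

\begin{proof}
The ball $K=\overline B_Y(o,3a)$ is complete and is a Gromov--Hausdorff limit
of compact spaces, so it is compact. By the convergence of the balls, there
are quadruples in $K$ whose mutual distances differ by $o(1)$ from those of
$(x,x_n,y_n,z_n)$ in $(X,d/r_n)$. Along a subsequence they converge to a
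quadruple $(p,q,y,z)$ with
\[
 d_Y(p,q)=d_Y(q,y)=d_Y(q,z)=a,\qquad d_Y(p,y)=d_Y(p,z)=2a.
\]
Concatenating geodesics at $q$, we obtain a geodesic from $p$ to $y$ and one
from $p$ to $z$, both with midpoint $q$. Hence $y=z$, that is,
$d(y_n,z_n)/r_n\to0$ along the subsequence.
\end{proof}

\section{Approximation at density points}\label{sec:density}

The Lebesgue density theorem holds for doubling measures
\cite[Theorem~1.8]{H2001}: if $F\subset X$ is a Borel set, then $m$-a.e.\
$x\in F$ is a \emph{density point} of $F$, meaning that
\[
 \lim_{r\downarrow0}\frac{m(B(x,r)\setminus F)}{m(B(x,r))}=0.
\]
We apply it to closures only. For this reason neither the set nor the
function in the next statement has to be measurable.

\begin{proposition}\label{prop:density}
Let $A\subset X$ and $f\colon A\to\R^k$ be arbitrary. There is an $m$-null
Borel set $N$ with the following property. If $x\in A\setminus N$ and
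$w_n\to x$ in $X$, with $w_n\ne x$, then there are points $x_n\in A$ such
that
\[
 d(x_n,w_n)=o(d(x,w_n))\qquad\text{and}\qquad f(x_n)\to f(x).
\]
\end{proposition}

\begin{proof}
For each ball $Q\subset\R^k$ with rational centre and radius, let $F_Q$ be
the closure of $f^{-1}(Q)$. Choose $N$ so that, for all these $Q$, every
point of $F_Q\setminus N$ is a density point of $F_Q$.

Let $x$ and $w_n$ be as in the statement and put $s_n=d(x,w_n)$. Given an
integer $j\ge1$, take $Q\ni f(x)$ of diameter less than $1/j$. We have
\[
 B(w_n,s_n/j)\subset B(x,2s_n)\subset B(w_n,3s_n),
\]
so by doubling $m(B(w_n,s_n/j))\ge c_j\,m(B(x,2s_n))$, with $c_j>0$
independent of $n$. As $x$ is a density point of $F_Q$, there is $n_j$ such
that for $n\ge n_j$ the open ball $B(w_n,s_n/j)$ meets $F_Q$, and therefore
meets $f^{-1}(Q)$. We may take $n_1<n_2<\cdots$, and for
$n_j\le n<n_{j+1}$ we choose $x_n\in B(w_n,s_n/j)\cap f^{-1}(Q)$.
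\end{proof}

\section{Optimal transport in non-branching spaces}\label{sec:transport}

We first recall the one property of optimal plans that is needed, and then
prove the theorem.

\subsection{Monotonicity of optimal plans}

Write $\mathscr P(X)$ for the probability measures on $X$. A \emph{plan}
between $\mu,\nu\in\mathscr P(X)$ is a measure
$\sigma\in\mathscr P(X\times X)$ with these marginals, and $W_2^2(\mu,\nu)$
is the infimum of the cost $\int d^2\,d\sigma$ over all plans. When the
infimum is finite, the plans attaining it are called \emph{optimal}. The set
$\GeoOpt(\mu,\nu)$ of \emph{optimal geodesic plans} consists of those
$\pi\in\mathscr P(\Geo(X))$ for which $(e_0,e_1)_\#\pi$ is an optimal plan
between $\mu$ and $\nu$. It is nonempty if $X$ is geodesic and
$W_2(\mu,\nu)<\infty$, see \cite[Chapters~4 and~7]{V2009}, although the
proofs below do not use this.

\begin{definition}
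A set $\Gamma\subset X\times X$ is \emph{monotone} if
\begin{equation}\label{eq:mon}
 d^2(x,y)+d^2(x',y')\le d^2(x',y)+d^2(x,y')
 \qquad\text{for all }(x,y),(x',y')\in\Gamma.
\end{equation}
We write $G_\Gamma=\{\gamma\in\Geo(X):(\gamma_0,\gamma_1)\in\Gamma\}$.
\end{definition}

The support of an optimal plan $\sigma$ is monotone, by the usual exchange
argument. If \eqref{eq:mon} failed for two points of the support, it would
fail throughout two bounded neighbourhoods of them. Let $\sigma_1,\sigma_2$
be the normalized restrictions of $\sigma$ to these neighbourhoods, and let
$\mu_i,\nu_i$ be the marginals of $\sigma_i$. For small $\epsilon>0$ the
measure
$\sigma+\epsilon(\mu_1\otimes\nu_2+\mu_2\otimes\nu_1-\sigma_1-\sigma_2)$
would then be a plan of smaller cost.

\subsection{Existence and uniqueness of the optimal map}

The next proposition says that a transport geodesic which starts just ahead
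on another one, and is not longer than it, prolongs it to first order.

\begin{proposition}\label{prop:prolong}
Let $\Gamma$ be monotone, let $\gamma,\eta^n\in G_\Gamma$ and let
$r_n\in(0,1)$ tend to $0$. Suppose that
\[
 l(\gamma)=a>0,\qquad l(\eta^n)\to b\le a,\qquad
 d(\eta^n_0,\gamma_{r_n})=o(r_n).
\]
Then $b=a$ and $d(\gamma_0,\eta^n_{r_n})/r_n\to2a$.
\end{proposition}

\begin{proof}
Put $b_n=l(\eta^n)$ and $D_n=d(\gamma_0,\eta^n_{r_n})/r_n$. The triangle
inequality gives $D_n\le a+b+o(1)$ and, passing through $\gamma_{r_n}$ and
$\eta^n_{r_n}$ respectively,
\[
 d(\eta^n_0,\gamma_1)\le(1-r_n)a+o(r_n),\qquad
 d(\gamma_0,\eta^n_1)\le r_nD_n+(1-r_n)b_n.
\]
Inserting these two bounds into \eqref{eq:mon} and expanding the squares, we
get
\[
 a^2+b_n^2\le a^2+b_n^2+2r_n\bigl(b_nD_n-a^2-b_n^2\bigr)+o(r_n).
\]
Consequently
\begin{equation}\label{eq:squeeze}
 a^2+b^2\le bD_n+o(1)\le ab+b^2+o(1).
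\end{equation}
Thus $a^2\le ab$, so $b=a$, and now \eqref{eq:squeeze} says that $D_n\to2a$.
\end{proof}

We can now prove \cite[Theorem~4.3]{AR2014} without its hypothesis (b).

\begin{theorem}\label{thm:main}
Let $m$ be a doubling measure on a strongly non-branching geodesic space
$(X,d)$ which has a non-branching tangent at $m$-almost every point. Let
$\mu,\nu\in\mathscr P(X)$ satisfy $\mu\ll m$ and $W_2(\mu,\nu)<\infty$, and
let $\pi\in\GeoOpt(\mu,\nu)$. Then there is a Borel map $T\colon X\to X$ such
that $\gamma_1=T(\gamma_0)$ for $\pi$-a.e.\ $\gamma$. Moreover, $\pi$ is the
only element of $\GeoOpt(\mu,\nu)$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the support of $(e_0,e_1)_\#\pi$, and let $A$ be the set of
points at which two distinct elements of $G_\Gamma$ start. For each $x\in A$
choose two such geodesics $\alpha^x,\beta^x$ with
$l(\alpha^x)\ge l(\beta^x)$, and a number $\delta(x)\in(0,1)$ for which they
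satisfy \eqref{eq:sep}. Apply Proposition~\ref{prop:density} to
\[
 f(x)=\bigl(l(\alpha^x),\,l(\beta^x),\,\delta(x)\bigr),
\]
and enlarge the null Borel set $N$ so that $X$ has a non-branching tangent at
every point outside $N$. We claim that $A\subset N$.

Suppose that $x\in A\setminus N$. Put $a=l(\alpha^x)>0$ and let
$r_n\in(0,1)$ be the scales of a non-branching tangent at $x$. Taking
$w_n=\alpha^x_{r_n}$ in Proposition~\ref{prop:density}, we find $x_n\in A$
with
\[
 d(x_n,\alpha^x_{r_n})=o(r_n)\qquad\text{and}\qquad f(x_n)\to f(x).
\]
In particular $d(x,x_n)/r_n\to a$. Set $y_n=\alpha^{x_n}_{r_n}$ and
$z_n=\beta^{x_n}_{r_n}$. Proposition~\ref{prop:prolong} applies with
$\gamma=\alpha^x$, both to $\eta^n=\alpha^{x_n}$ and to
$\eta^n=\beta^{x_n}$, and gives
\[
 \frac{d(x_n,y_n)}{r_n},\ \frac{d(x_n,z_n)}{r_n}\to a
 \qquad\text{and}\qquad
 \frac{d(x,y_n)}{r_n},\ \frac{d(x,z_n)}{r_n}\to2a.
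\]
Hence $\liminf_n d(y_n,z_n)/r_n=0$ by Proposition~\ref{prop:four}. But
$\delta(x_n)\to\delta(x)>0$, so for large $n$ we have $r_n\le\delta(x_n)$,
and \eqref{eq:sep} yields $d(y_n,z_n)/r_n\ge\delta(x_n)$. This contradiction
proves the claim.

For $x\in E:=e_0(G_\Gamma)\setminus N$ there is thus exactly one geodesic
$S(x)\in G_\Gamma$ starting at $x$. The closed set $G_\Gamma$ is
$\sigma$-compact by the Arzel\`a--Ascoli theorem, so
$S^{-1}(F)=e_0(G_\Gamma\cap F)\setminus N$ is Borel for every closed
$F\subset\Geo(X)$. Therefore $E$ and $S$ are Borel, and we extend $S$ by a
constant outside $E$. Since $\pi(G_\Gamma)=1$ and $\mu(N)=0$, we have
$\gamma=S(\gamma_0)$ for $\pi$-a.e.\ $\gamma$, and $T=e_1\circ S$ is the
required map.

If also $\pi'\in\GeoOpt(\mu,\nu)$, construct $S$ for the optimal geodesic
plan $(\pi+\pi')/2$. Then $\pi=S_\#\mu=\pi'$.
\end{proof}

\begin{remark}
Hypothesis (b) does not follow from the remaining ones. Let $m$ be a doubling
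measure on $\R$ concentrated on a Lebesgue null Borel set $Z$; such measures
exist by \cite{BA1956}. Let $\mu$ be the normalized restriction of $m$ to
$[0,1]$ and let $\nu$ be its translate by $1$. The marginal $\mu_s$ of the
optimal geodesic plan at time $s$ is the translate of $\mu$ by $s$. Fubini's
theorem gives $\int_0^1\mu_s(Z)\,ds=0$, so $\mu_s$ is singular with respect
to $m$ for almost every $s$.
\end{remark}

\begin{remark}
We used \eqref{eq:sep} at the moving points $x_n$ and at scales dictated by
$x$, so the lower limit in \eqref{eq:snb} matters. We make no claim about the
variant with an upper limit that is mentioned in \cite[Remark~4.4]{AR2014}.
\end{remark}

We close by comparing the proof with its two nearest relatives, both of which
also avoid duality. Rajala and Schultz \cite{RS2018} likewise choose two
geodesics at each point where mass splits, and pass to a set on which these
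separate at a uniform linear rate. They then contradict monotonicity in an
almost isometric Euclidean chart. This ties their argument to Alexandrov
spaces, where in dimension $n$ it covers all purely $(n-1)$-unrectifiable
initial measures.

Li, Magnabosco and Schultz \cite[Theorem~1.2]{LMS2024} obtain optimal maps in
spaces that satisfy a quantitative, locally uniform non-branching condition.
They use the fact that a doubling measure gives positive density to every
thin cone around a geodesic \cite[Proposition~3.3]{LMS2024}, and the same
fact underlies our application of Proposition~\ref{prop:density}. The
hypotheses of Theorem~\ref{thm:main}, on the other hand, are pointwise, and
they control the tangents only almost everywhere and along a single sequence
of scales. Propositions~\ref{prop:four} and~\ref{prop:prolong} show that this
is enough.

\end{document}
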